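\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newdefinition{rem}{Remark}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}

\title{A continuation principle for periodic state-dependent sweeping processes with general moving sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a perturbed sweeping process whose constraint $C(t,x)$ is a convex or prox-regular set of variable shape, of bounded variation in time (jumps are allowed) and Lipschitz in the state. The Lipschitz constant is arbitrary, and only a one-sided constant has to be less than 1. We prove that a periodic process of this kind has a periodic solution if the constraint is compact and convex or, more generally, if it is compact and a Lefschetz number is nonzero. This answers a question of Kamenskii, Makarenkov and Wadippuli, who treated the translates $A+a(t)+c(x)$ of a convex set with a contraction $c$. For such translates we find, under a growth restriction, the exact class of Lipschitz maps $c$ for which their existence theorems hold. We also prove a continuation principle that needs no uniqueness of solutions, and apply it to boundary equilibria that may be unstable.
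\end{abstract}

\end{frontmatter}

\section{Introduction}

Models of elastoplasticity with hardening, as well as many quasi-variational problems (see Kunze and Monteiro Marques \cite{kunze}, Adly et al \cite{adly}), take the form of a state-dependent sweeping process
\begin{equation}\label{sw}
 -dx\in N_{C(t,x)}(x)+f(t,x)dt,\qquad x\in E.
\end{equation}
Here $E$ is a finite-dimensional Euclidean space and $dx$ is the differential measure of a function of bounded variation (BV). For a closed set $S\subset E$ and $z\in S$,
$$
 N_S(z)=\{\xi\in E:\ \dist(z+\eps\xi,S)=\eps\|\xi\|\ \mbox{for some}\ \eps>0\}
$$
is the proximal normal cone, which is the usual normal cone if $S$ is convex.

When $C$ does not depend on $x$, the initial-value problem goes back to Moreau \cite{moreau}, and periodic solutions were obtained by Castaing and Monteiro Marques \cite{castaing}. Kunze and Monteiro Marques \cite{kunze} solved the state-dependent initial-value problem for convex sets whose Lipschitz constant in $x$ is less than 1. Under the same restriction, their theorem was extended to nonconvex sets by Chemetov and Monteiro Marques \cite{chemetov}, Haddad et al \cite{hkt} and Jourani-Vilches \cite{jv}. For discontinuous prox-regular constraints in Hilbert spaces, see Tolstonogov \cite{tol}.

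Much less is known about the periodic problem, because solutions of (\ref{sw}) need not be unique. Kamenskii, Makarenkov and Wadippuli \cite{kmw} proved the existence of periodic solutions, and a continuation principle, for
\begin{equation}\label{transl}
 C(t,x)=A+a(t)+c(x).
\end{equation}
In their work $A$ is compact and convex, $a$ is BV-continuous, $c$ is a contraction and $f$ is Lipschitz in $x$. Their proof needs each step of an implicit catching-up scheme to be a continuous single-valued map. They leave open whether more general constraints can be treated, even $A(t)+c(x)$ \cite[\S9]{kmw}, and we know of no later periodic result for a wider state-dependent class.

The present paper treats general sets $C(t,x)$. It improves on \cite{kmw} in four ways.
\begin{itemize}
\item Periodic solutions exist for compact convex sets that change shape with $t$ and $x$ and may jump in time. They also exist for compact prox-regular sets with a nonzero Lefschetz number (Theorem~\ref{thmper}). The perturbation need not be Lipschitz.
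\item The contraction assumption is replaced by a one-sided one, in the initial-value problem too (Theorem~\ref{thmivp}). For (\ref{transl}) this gives the whole range. Under a growth restriction on a Lipschitz map $c$, either problem is solvable for all $A$, $a$, $f$ if and only if $I-c$ is strongly monotone on balls (Theorem~\ref{thmsharp}).
\item For convex sets with interior points, continuity of $C$ and a condition at infinity suffice, provided that the process cannot move when time is frozen (Theorem~\ref{thmsolid}).
\item The continuation principle yields a connected branch of periodic solutions. When it starts from an autonomous process, it requires no uniqueness, and the degree is that of an explicit map in $E$ (Theorem~\ref{thmcont}).
\end{itemize}

Our main tool is an unconstrained inclusion with bounded convex right-hand side, which near the constraint has the same periodic solutions as (\ref{sw}). For initial-value problems, the idea of such a reduction comes from Thibault \cite{thibault} and Haddad et al \cite{hkt}. Our version admits jumps and large Lipschitz constants. It also controls trajectories that start outside the constraint, which is what the degree argument needs. For compact convex sets, our one-sided condition is the one-sided Lipschitz condition of Donchev and Farkhi \cite{donchev}. For (\ref{transl}) it says that $I-c$ is strongly monotone, as in the degenerate sweeping processes of Kunze and Monteiro Marques \cite{degenerate}. To compute the degree we adapt the relatedness principle of Krasnoselskii-Zabreiko \cite{kz} and use a theorem of Capietto et al \cite{cmz}.

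Section~\ref{secdef} defines solutions. Sections~\ref{secivp}--\ref{seccont} state the results on the initial-value problem, on global existence of periodic solutions and on continuation. The proofs are in Sections~\ref{secproofs} and \ref{secglobal}. Section~\ref{seceq} applies the continuation principle to a boundary equilibrium.

\section{Definition of solution}\label{secdef}

We write $B$ for the closed unit ball of $E$, $d_H$ for the Hausdorff distance, and $d(F,Q)$ for the Brouwer degree of $F$ on $Q$. Let $0<r<\infty$. A nonempty closed set $S\subset E$ is {\it $r$-prox-regular} if
\begin{equation}\label{prox}
 2r\langle\xi,y-z\rangle\le\|\xi\|\,\|y-z\|^2,\qquad y,z\in S,\ \xi\in N_S(z).
\end{equation}
Equivalently, $\dist(z+\xi,S)=\|\xi\|$ for all $z\in S$ and $\xi\in N_S(z)\cap rB$. Closed convex sets are $r$-prox-regular for every $r$.

For an $r$-prox-regular set, $N_S(z)$ is a closed convex cone, and it consists of all $\xi$ that satisfy the inequality in (\ref{prox}) for every $y\in S$. Each $x$ with $\dist(x,S)<r$ has a unique nearest point $\proj(x,S)$, see Poliquin et al \cite{prt}. By uniqueness and compactness, this point depends continuously on $x$ and on the $r$-prox-regular set $S$.

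All measures are finite Borel measures on $(0,T]$. A right-continuous BV function $x$ defines the measure $dx((s,t])=x(t)-x(s)$. If a scalar or vector measure $\omega$ is absolutely continuous with respect to $\nu\ge0$ (written $\omega\ll\nu$), then by Moreau-Valadier \cite{mv}
\begin{equation}\label{RN}
 \frac{d\omega}{d\nu}(t)=\lim_{s\uparrow t}\frac{\omega((s,t])}{\nu((s,t])}\qquad\mbox{for $\nu$-a.e. }t.
\end{equation}

\begin{df}\label{dfsol}
A right-continuous BV function $x:[0,T]\to E$ is a solution of (\ref{sw}) if $x(t)\in C(t,x(t))$ for all $t$ and
\begin{equation}\label{zeta}
 -dx=\zeta(t)\,d\nu+f(t,x(t))dt
\end{equation}
for some measure $\nu\ge0$ and some $\nu$-integrable $\zeta$ with $\zeta(t)\in N_{C(t,x(t))}(x(t))$ $\nu$-a.e. The solution is $T$-periodic if $x(T)=x(0)$.
\end{df}

Since $N$ is a cone, $\nu$ can be replaced by any larger measure. For continuous $x$ we recover the definition used in \cite{castaing,kmw}. If the sets are $r$-prox-regular and $\|x(t)-x(t^-)\|<r$, then
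\begin{equation}\label{jump}
 x(t)=\proj\big(x(t^-),C(t,x(t))\big).
\end{equation}

\section{Existence of solutions}\label{secivp}

We use the following conditions.
\begin{itemize}
\item[I)] The sets $C(t,x)$ are $r$-prox-regular. There are a measure $\mu\ge0$ and a constant $L\ge0$ such that
$$
 d_H(C(s,x),C(t,y))\le\mu((s,t])+L\|x-y\|,\qquad s\le t,\quad x,y\in E.
$$
\item[II)] There is $\ell\in[0,1)$ such that $\mu(\{t\})<(1-\ell)r$ for all $t$, and
\begin{equation}\label{onesided}
 \dist\big(z+\rho n,\,C(t,x+hn)\big)\ge\rho-\ell h,\qquad 0\le h\le\rho\le r,
\end{equation}
for all $t$ and $x$, all $z\in C(t,x)$ and all unit vectors $n\in N_{C(t,x)}(z)$.
\item[III)] The function $f$ is measurable in $t$ and continuous in $x$, and $\|f(t,x)\|\le m_0(t)(1+\|x\|)$ with $m_0\in L^1(0,T)$.
\end{itemize}
Inequality (\ref{onesided}) says that when the state moves by $h$ in the direction $n$, the part of the boundary that faces $n$ advances by at most $\ell h$.

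\begin{prop}\label{propex}
Let I) hold. Then II) holds in each of the following cases, after a change of $r$ in (b) and (c).
\begin{itemize}
\item[(a)] $L<1$ and $\mu(\{t\})<(1-L)r$ for all $t$.
\item[(b)] The sets are convex, and there is $\ell\in[0,1)$ such that for all $t,x,y$ and all $u\in C(t,x)$ some $v\in C(t,y)$ satisfies
\begin{equation}\label{rosl}
 \langle u-v,x-y\rangle\le\ell\|x-y\|^2.
\end{equation}
Here $L$ and the atoms of $\mu$ are arbitrary. This case includes all convex constraints with $L<1$.
\item[(c)] $C(t,x)=A(t)+c(x)$, the measure $\mu$ has no atoms, $c$ is $L$-Lipschitz, and $\langle c(x)-c(y),x-y\rangle\le\ell_0\|x-y\|^2$ with $\ell_0\in[0,1)$.
\end{itemize}
\end{prop}

\begin{pf}
(a) Since $\dist(z+\rho n,C(t,x))=\rho$, we can take $\ell=L$.

(b) Given $u\in C(t,x+hn)$, choose $v\in C(t,x)$ with $\langle u-v,n\rangle\le\ell h$. As $\langle v-z,n\rangle\le0$, we get $\langle z+\rho n-u,n\rangle\ge\rho-\ell h$. Thus (\ref{onesided}) holds for every $r$, and we take $r$ large.

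(c) Let the sets $A(t)$ be $r_0$-prox-regular, let $r\le r_0/2$, and put $e=c(x+hn)-c(x)$. The point $z+e+r_0n$ is at distance $r_0$ from $C(t,x+hn)$. Hence the left side of (\ref{onesided}) is at least
$$
 r_0-\|(r_0-\rho)n+e\|\ge\rho-\langle e,n\rangle-\frac{\|e\|^2}{2(r_0-\rho)}
 \ge\rho-\Big(\ell_0+\frac{L^2r}{r_0}\Big)h.
$$
It remains to take $r$ small. \qed
\end{pf}

Whenever I) and II) are assumed, we count only solutions whose jumps are shorter than $r$, so that (\ref{jump}) holds. If $\mu$ has no atoms, these are exactly the continuous solutions, by Lemma~\ref{lemest} below. In case (b) no solution is excluded, since that lemma applies with arbitrarily large $r$ and bounds each jump by $\mu(\{t\})/(1-\ell)$.

\begin{thm}\label{thmivp}
Let I)--III) hold. For every $q$ with $q\in C(0,q)$, sweeping process (\ref{sw}) has a solution on $[0,T]$ with $x(0)=q$.
\end{thm}

\section{Global existence of periodic solutions}\label{secper}

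We call (\ref{sw}) {\it $T$-periodic} if $C(T,x)=C(0,x)$ for all $x$. Let I) and II) hold and let the sets be compact. The state-independent process
\begin{equation}\label{free}
 -dx\in N_{C(t,0)}(x)
\end{equation}
has a continuous Poincar\'e map $P_*:C(0,0)\to C(0,0)$, as we check in Section~\ref{secglobal}. The compact set $C(0,0)$ is a retract of its open $r$-neighborhood, so the Lefschetz number $\Lambda(P_*)$ is defined.

\begin{thm}\label{thmper}
Let (\ref{sw}) be $T$-periodic, let I)--III) hold, and let the sets $C(t,x)$ be compact. If $\Lambda(P_*)\ne0$, then (\ref{sw}) has a $T$-periodic solution, and
$$
 \|x(t)\|\le\frac{R_0}{1-\ell},\qquad R_0=\sup\{\|u\|:\ u\in C(t,0),\ t\in[0,T]\}.
$$
The condition $\Lambda(P_*)\ne0$ holds if $C(0,0)$ is convex or, more generally, contractible. It also holds if $C(t,0)=A+a(t)$ and the Euler characteristic $\chi(A)$ is nonzero.
\end{thm}

\begin{rem}
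For nonconvex sets, neither the topological condition nor the bound on the atoms can be dropped. Let $E=\mathbb{R}^2$, and let $f$ generate the uniform rotation through a right angle in time $T$. If $C$ is the unit circle, there is no $T$-periodic solution. Now let $C(t)$ be the unit circle for $t\in[T/3,2T/3)$ and the unit disk otherwise. Then $C(0)$ is convex, $r=1$, $\ell=0$, and $\mu$ has two atoms of mass exactly $(1-\ell)r$. Every solution ends on the circle, and a solution that starts there is turned through a right angle. So again none is $T$-periodic.
\end{rem}

The next theorem determines how far the contraction assumption of \cite[Theorems~1 and 2]{kmw} can be relaxed. We consider Lipschitz maps $c:E\to E$ such that
\begin{equation}\label{growth}
 \limsup_{\|x\|\to\infty}\frac{\langle c(x),x\rangle}{\|x\|^2}<1.
\end{equation}
All contractions and all bounded maps satisfy (\ref{growth}). By {\it data} we mean a nonempty compact convex set $A$, a BV-continuous function $a$ with $a(0)=a(T)$, and a function $f$ satisfying III).

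\begin{thm}\label{thmsharp}
Let $c$ be Lipschitz and satisfy (\ref{growth}). The following are equivalent.
\begin{itemize}
\item[(i)] For all data, (\ref{sw})--(\ref{transl}) has a continuous $T$-periodic solution.
\item[(ii)] For all data and all $q$ with $q\in A+a(0)+c(q)$, (\ref{sw})--(\ref{transl}) has a continuous solution with $x(0)=q$.
\item[(iii)] For each $R>0$ there is $\ell_R<1$ such that
$$
 \langle c(x)-c(y),x-y\rangle\le\ell_R\|x-y\|^2,\qquad x,y\in RB.
$$
\end{itemize}
If (iii) fails, then (i) and (ii) fail for data with $a$ Lipschitz and $f$ affine and uniformly Lipschitz in $x$.
\end{thm}

The counterexamples in the proof use a set $A$ with empty interior. For convex bodies, that is, compact convex sets with interior points, one can go further.

\begin{thm}\label{thmsolid}
Let (\ref{sw}) be $T$-periodic and let III) hold. Let $C(t,x)$ be convex bodies that depend continuously on $(t,x)$ in the metric $d_H$. Assume that, for some $R>0$,
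\begin{equation}\label{inward}
 \langle u,x\rangle<R^2\quad\mbox{whenever}\quad\|x\|=R,\ u\in C(t,x).
\end{equation}
Assume also that, for each fixed $t_*\in[0,T]$, every solution of the frozen process
\begin{equation}\label{frozen}
 -dx\in N_{C(t_*,x)}(x)
\end{equation}
is constant, jumps of any size being allowed. Then (\ref{sw}) has a BV-continuous $T$-periodic solution.
\end{thm}

The condition on (\ref{frozen}) plays the role that the completely-$\mathcal S$ condition plays for oblique reflection in an orthant, see Bernard and El Kharroubi \cite{bek}.

\begin{cor}\label{corsolid}
Let (\ref{sw}) be $T$-periodic, let III) hold, and let $C(t,x)$ be convex bodies that depend continuously on $(t,x)$. Then a BV-continuous $T$-periodic solution exists in each of the following cases.
\begin{itemize}
\item[(a)] $C$ is Lipschitz in $x$ and satisfies (\ref{rosl}) with some $\ell\in[0,1)$.
\item[(b)] $C$ has the form (\ref{transl}), where $c$ is $1$-Lipschitz, (\ref{growth}) holds and $I-c$ is injective.
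\end{itemize}
\end{cor}

No bound on the variation in time is assumed here. Case (b) reaches the Lipschitz constant 1 and covers, for example, $c(x)=\sin x$ on the line.

\section{Continuation of periodic solutions}\label{seccont}

Consider a family of $T$-periodic processes
\begin{equation}\label{swlam}
 -dx\in N_{C(t,x,\lambda)}(x)+f(t,x,\lambda)dt,\qquad\lambda\in[0,1],
\end{equation}
under the following condition.
\begin{itemize}
\item[IV)] Conditions I)--III) hold with $r,\mu,L,\ell,m_0$ independent of $\lambda$. For fixed $t$ and $x$, the set $C(t,x,\lambda)$ is $d_H$-continuous in $\lambda$. The function $f$ is continuous in $(x,\lambda)$.
\end{itemize}

Let $X$ be the Banach space of right-continuous functions $[0,T]\to E$ that have left limits, with the supremum norm. We identify $E$ with the constant functions. An open set $\Omega\subset X$ is {\it admissible} for a process if $\{x(0):x\in\Omega\}$ is bounded and no $T$-periodic solution lies on $\partial\Omega$.

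For an autonomous process
\begin{equation}\label{auto}
 -\dot x\in N_{C_0(x)}(x)+f_0(x),
\end{equation}
an {\it equilibrium} is a point $x\in C_0(x)$ with $-f_0(x)\in N_{C_0(x)}(x)$. Let $Q\subset E$ be open and bounded, with no equilibria on $\partial Q$. Take $\tau>0$ such that $\tau\|f_0\|<r/2$ on $\overline Q$, and put
$$
 F_\tau(x)=x-\proj\big(x-\tau f_0(x),C_0(x)\big),
$$
$$
 d_0(Q)=d\big(F_\tau,\{x\in Q:\dist(x,C_0(x))<r/2\}\big).
$$
The zeros of $F_\tau$ are the equilibria, so $d_0(Q)$ does not depend on $\tau$. For convex sets, $d_0(Q)=d(F_1,Q)$.

\begin{thm}\label{thmcont}
Let IV) hold and let $\Omega$ be admissible at $\lambda=0$. Assume that one of the following holds at $\lambda=0$.
\begin{itemize}
\item[(A)] The process has the form (\ref{auto}), and $d_0(\Omega\cap E)\ne0$.
\item[(B)] $\Omega=\{x:x(0)\in Q\}$ with $Q\subset E$ open and bounded. There is a continuous map $V$ from $\overline Q$ to $K=\{q:q\in C(0,q,0)\}$ that is the identity on $\overline Q\cap K$. The solutions that start in $V(\overline Q)$ are unique, and their Poincar\'e map $P$ satisfies $d(I-P\circ V,Q)\ne0$.
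\end{itemize}
Then there is a connected set of pairs $(x,\lambda)\in\overline\Omega\times[0,1]$, with $x$ a $T$-periodic solution of (\ref{swlam}), which meets $\Omega\times\{0\}$ and also meets $\Omega\times\{1\}$ or $\partial\Omega\times(0,1]$.

In particular, if $\Omega$ is admissible for all $\lambda\in[0,\lambda_1]$, then it contains a $T$-periodic solution for each such $\lambda$. This is the case for all small $\lambda_1>0$.
\end{thm}

Case (B) contains \cite[Theorems~3 and 4]{kmw}. In case (A), solutions need not be unique even at $\lambda=0$, and (\ref{auto}) may have nonconstant $T$-periodic solutions in $\Omega$.

\section{The unconstrained inclusion and proofs of the abstract results}\label{secproofs}

In this section I)--III) hold, and $\kappa=1-\ell$. Under IV), all constants are chosen independently of $\lambda$.

\subsection{The distance to the constraint}

Put $\phi(t,x)=\dist(x,C(t,x))$. By I),
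\begin{equation}\label{philip}
 |\phi(t,x)-\phi(s,y)|\le\mu((s,t])+(1+L)\|x-y\|,\qquad s\le t.
\end{equation}
Writing $\phi=\phi(t,x)$, define
$$
 \Xi(t,x)=\begin{cases}
 N_{C(t,x)}(x)\cap B,&\phi=0,\\[1mm]
 \Big\{\Big(1-\dfrac\phi r\Big)\dfrac{x-\proj(x,C(t,x))}{\phi}\Big\},&0<\phi<r,\\[2mm]
 \{0\},&\phi\ge r.
 \end{cases}
$$
The values are nonempty compact convex subsets of $B$. For fixed $t$, the map $\Xi$ has closed graph in $x$, and in $(x,\lambda)$ under IV). Indeed, it is single-valued and continuous where $\phi>0$, and at points with $\phi=0$ one passes to the limit in (\ref{prox}).

We apply (\ref{onesided}) with $z=\proj(x,C(t,x))$, $n=\xi/\|\xi\|$, $h=\sigma\|\xi\|$ and $\rho=\phi+h\le r$. This gives
\begin{equation}\label{key}
 \phi(t,x+\sigma\xi)\ge\phi(t,x)+\kappa\sigma\|\xi\|,\qquad\xi\in\Xi(t,x),\quad0\le\sigma\le r,
\end{equation}
the case $\xi=0$ being trivial.

Now let $x$ be any right-continuous BV function satisfying (\ref{zeta}), with $\mu\ll\nu$, $dt\ll\nu$ and an arbitrary integrable $\zeta$. Put
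$$
 \varphi(t)=\phi(t,x(t)),\qquad\omega_x=\mu+(1+L)\|f(t,x(t))\|dt.
$$
Write $\sigma=\nu((s,t])$ and let $s\uparrow t$. By (\ref{RN}), for $\nu$-a.e.\ $t$, atoms included,
$$
 x(s)=x(t)+\sigma\big(\zeta(t)+o(1)\big)+\int_s^tf(\theta,x(\theta))d\theta.
$$
Together with (\ref{philip}), this yields
\begin{equation}\label{back}
 \frac{\varphi(t)-\varphi(s)}{\sigma}\le
 \frac{\varphi(t)-\phi(t,x(t)+\sigma\zeta(t))}{\sigma}+\frac{d\omega_x}{d\nu}(t)+o(1).
\end{equation}

\begin{lem}\label{lemest}
Every solution of (\ref{sw}) satisfies $\kappa\|\zeta\|d\nu\le\omega_x$. Consequently,
\begin{equation}\label{est}
 \kappa\|x(t)-x(s)\|\le\mu((s,t])+(2+L)\int_s^t\|f(\theta,x(\theta))\|d\theta,\qquad s\le t.
\end{equation}
\end{lem}

\begin{pf}
Enlarge $\nu$ so that $\mu\ll\nu$ and $dt\ll\nu$. We have $\varphi\equiv0$, and $\sigma\|\zeta(t)\|$ tends to $\|x(t)-x(t^-)\|<r$ as $s\uparrow t$. So $\sigma\zeta(t)\in r\,\Xi(t,x(t))$ for $s$ close to $t$. Now (\ref{key}) and (\ref{back}) give $0\le-\kappa\|\zeta\|+d\omega_x/d\nu$ $\nu$-a.e. Estimate (\ref{est}) follows from (\ref{zeta}). \qed
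\end{pf}

By (\ref{est}), III) and Gronwall's inequality, the solutions that start in a given bounded set are uniformly bounded. The same bound holds if $f(t,x)$ is replaced by $f(t,\proj(x,RB))$, for any $R$. For large $R$, this replacement therefore does not change those solutions. Each proof below involves only a bounded set of initial values, so we assume from now on that
\begin{equation}\label{m}
 \|f(t,x)\|\le m(t),\qquad m\in L^1(0,T),\quad m\ge1.
\end{equation}

\subsection{An equivalent unconstrained inclusion}

If $\mu$ has atoms, it has a largest one. By II) we can therefore fix $M>1/\kappa$ with $M\mu(\{t\})<r$ for all $t$. For the rest of this section we put
\begin{equation}\label{nu}
 \nu=M\big(\mu+(1+L)m\,dt\big),\qquad\delta=r\Big(1-\frac1{\kappa M}\Big)\in(0,r).
\end{equation}
Consider the inclusion
\begin{equation}\label{red}
 -dx\in\Xi(t,x)d\nu+f(t,x)dt.
\end{equation}
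Its solutions are the right-continuous BV functions that satisfy (\ref{zeta}) with this $\nu$ and with $\zeta(t)\in\Xi(t,x(t))$ $\nu$-a.e.

\begin{lem}\label{lemred}
Every solution of (\ref{sw}) solves (\ref{red}). Conversely, let $x$ solve (\ref{red}) with $\varphi(0)<\delta$. Then $\varphi$ is nonincreasing and
\begin{equation}\label{absorb}
 \varphi(T)\le\max\Big\{0,\ \varphi(0)-\frac\kappa r\big(\delta-\varphi(0)\big)\nu((0,T])\Big\}.
\end{equation}
If $\varphi(0)=0$, then $x$ solves (\ref{sw}).
\end{lem}

\begin{pf}
Let $x$ solve (\ref{sw}). By Lemma~\ref{lemest}, the variation of the measure $-dx-f\,dt$ is at most $\omega_x/\kappa\le\nu$. Its density with respect to $\nu$ thus lies in $B$. The density also lies in the normal cone, so $x$ solves (\ref{red}).

Let $x$ solve (\ref{red}). By (\ref{philip}), $\varphi$ is right-continuous and BV, and $d\varphi\ll\nu$. Since $\nu(\{t\})<r$, we can use (\ref{key}) in (\ref{back}). We get
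\begin{equation}\label{diffineq}
 \frac{d\varphi}{d\nu}\le\frac1M-\kappa\|\zeta\|\le\frac1M-\kappa\Big(1-\frac\varphi r\Big)
 =\frac\kappa r(\varphi-\delta)
\end{equation}
$\nu$-a.e.\ on $\{\varphi>0\}$. On $\{\varphi=0\}$, formula (\ref{RN}) gives $d\varphi/d\nu\le0$ $\nu$-a.e.

Suppose that $\varphi(0)<\delta$ and that $\{\varphi\ge\delta\}$ is nonempty. Let $t_0$ be its infimum. By right-continuity, $t_0>0$ and $\varphi(t_0)\ge\delta$. On $[0,t_0)$ the function $\varphi$ is nonincreasing, so $\varphi(t_0^-)<\delta$. Hence $t_0$ is an atom of $\nu$, and (\ref{diffineq}) gives
$$
 \varphi(t_0)-\varphi(t_0^-)\le\frac{\kappa\nu(\{t_0\})}{r}\big(\varphi(t_0)-\delta\big)\le\varphi(t_0)-\delta,
$$
a contradiction. So $\varphi<\delta$ everywhere, and $\varphi$ is nonincreasing.

If $\varphi(T)>0$, then $\varphi>0$ everywhere, and integration of (\ref{diffineq}) gives (\ref{absorb}). If $\varphi(0)=0$, then $\varphi\equiv0$ and $\zeta(t)$ is a normal vector. The jumps of $x$ are at most $\nu(\{t\})<r$, so $x$ solves (\ref{sw}). \qed
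\end{pf}

\subsection{The integral operator and the proof of Theorem~\ref{thmivp}}

For $x\in X$, let $J(x)$ be the set of functions
$$
 t\mapsto\int_{(0,t]}\xi\,d\nu+\int_0^tf(s,x(s))ds,
$$
where $\xi$ is measurable and $\xi(t)\in\Xi(t,x(t))$ $\nu$-a.e. Then $x$ solves (\ref{red}) if and only if $x\in x(0)-J(x)$. The values of $J$ lie in the closed, convex, symmetric set
$$
 Y=\{y\in X:\ y(0)=0,\ \|y(t)-y(s)\|\le2\nu((s,t])\ \mbox{for}\ s\le t\}.
$$
This set is compact. Indeed, for each $\eps>0$ the interval $[0,T)$ splits into finitely many intervals $[t_j,t_{j+1})$ with $\nu((t_j,t_{j+1}))<\eps$, so $Y$ is totally bounded.

We shall use the following standard consequence of Mazur's lemma several times.
\begin{itemize}
\item[$(*)$] Let $\xi_k$ be uniformly bounded measurable functions on a finite measure space. Suppose that $\dist(\xi_k(t),D(t))\to0$ a.e., where the sets $D(t)\subset E$ are closed and convex. Then a subsequence converges weakly in $L^2$, and its limit belongs to $D(t)$ a.e.
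\end{itemize}

\begin{lem}\label{lemJ}
The map $J$ has nonempty convex values and closed graph, and so is upper semicontinuous with compact values. Under IV) this holds jointly in $(x,\lambda)$.
\end{lem}

\begin{pf}
Let $\xi_0(t)$ be the only element of $\Xi(t,x(t))$ if $\varphi(t)>0$, and let $\xi_0(t)=0$ otherwise. This selection is the pointwise limit of the right-continuous functions $\min\{1,k\varphi\}\xi_0$. Hence it is Borel, and $J(x)\ne\emptyset$. Convexity is clear.

Let $(x_k,\lambda_k)\to(x,\lambda)$, and let $\xi_k$ be corresponding selections. Since $\Xi$ is bounded and has closed graph, $(*)$ applies with $D(t)=\Xi(t,x(t),\lambda)$. The integrals of $f$ converge by dominated convergence. So the graph of $J$ is closed. \qed
\end{pf}

\noindent{\bf Proof of Theorem~\ref{thmivp}.} The map $x\mapsto q-J(x)$ sends the compact convex set $q+Y$ into itself. By the Kakutani-Fan theorem it has a fixed point. This is a solution of (\ref{red}) with $\varphi(0)=0$, and Lemma~\ref{lemred} applies. \qed

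\subsection{The index of periodic solutions}

Let the process be $T$-periodic, and put $\Phi(x)=x(T)-J(x)$. The fixed points of $\Phi$ are the solutions of (\ref{red}) with $x(0)=x(T)$. They satisfy $\varphi(T)=\varphi(0)$. Lemma~\ref{lemred} therefore gives the following.

\begin{cor}\label{corfix}
The fixed points of $\Phi$ with $\phi(0,x(0))<\delta$ are exactly the $T$-periodic solutions of (\ref{sw}).
\end{cor}

The map $\Phi$ is upper semicontinuous, has compact convex values, and sends bounded sets to relatively compact ones. For such maps, the Leray-Schauder index $i(\Phi,U)$ is defined for each open $U\subset X$ in which the fixed points form a compact set (Ma \cite{ma}; see also Deimling \cite[\S24]{deimling}). It extends the single-valued index, depends on $U$ only through the fixed points in $U$, and vanishes if there are none. Along a homotopy of such maps, it is constant on the slices of an open set $\mathcal O\subset X\times[0,1]$, provided that the fixed points in $\mathcal O$ form a compact set.

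For an admissible $\Omega$ we define
$$
 \Omega'=\{x\in\Omega:\ \phi(0,x(0))<\delta/2\},\qquad\ind(\Omega)=i(\Phi,\Omega').
$$
By Corollary~\ref{corfix}, $\Phi$ has no fixed points on $\partial\Omega'$. Every fixed point lies in $x(0)+Y$, so the index is defined.

\subsection{The index and the Poincar\'e map}

In the next lemma, $J$ is any map from $X$ to the subsets of $Y$ with nonempty convex values and closed graph. A {\it trajectory} is a function $x$ with $x\in x(0)-J(x)$. We denote by $[p,q]$ the segment with ends $p,q\in E$.

\begin{lem}\label{lemdual}
Let $U\subset E$ be open and bounded, and let $V:\overline U\to E$ be continuous. Suppose that for each $q\in\overline U$ exactly one trajectory starts at $V(q)$, and denote its value at $T$ by $\bar P(q)$. Suppose that no trajectory has $x(T)=q\in\partial U$ and $x(0)\in[q,V(q)]$. Then $\bar P$ is continuous and
$$
 i\big(\Phi,\{x:x(0)\in U\}\big)=d(I-\bar P,U).
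$$
\end{lem}

\begin{pf}
Continuity follows from uniqueness, since $Y$ is compact and $J$ has closed graph. Write the elements of $X$ as pairs $(q,y)$, standing for $q+y$ with $q\in E$ and $y(0)=0$. Put $V_s=(1-s)I+sV$. For $s\in[0,1]$, consider in turn the homotopies
\begin{align*}
 (q,y)&\mapsto\big(V_s(q)+y(T),\ -J(V_s(q)+y)\big),\\
 (q,y)&\mapsto\big((1-s)(V(q)+y(T))+s\bar P(q),\ -J(V(q)+y)\big),\\
 (q,y)&\mapsto\big(\bar P(q),\ -(1-s)J(V(q)+y)\big).
\end{align*}
They join $\Phi$ to the map $(q,y)\mapsto(\bar P(q),0)$, whose index is $d(I-\bar P,U)$. All their fixed points have $y\in Y$. A fixed point of the first homotopy gives a trajectory from $V_s(q)$ to $q$. A fixed point of the second or third gives $q=\bar P(q)$. In each case $q\notin\partial U$, so the index is preserved. \qed
\end{pf}

\begin{lem}\label{lemB}
Let $\Omega$ be admissible, and let $Q,V,P$ be as in case (B) of Theorem~\ref{thmcont}, with no assumption on the value of the degree. Then $\ind(\Omega)=d(I-P\circ V,Q)$.
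\end{lem}

\begin{pf}
Let $U=\{q\in Q:\phi(0,q)<\eta\}$ with $0<\eta<\delta/2$. Since $V$ is the identity on $\overline Q\cap K$, the quantity $\|V(q)-q\|$ is uniformly small on $\overline U$ for small $\eta$. By (\ref{philip}) and (\ref{absorb}), we can choose $\eta$ so that $x(T)\in K$ for every solution of (\ref{red}) with $x(0)\in[q,V(q)]$, $q\in\overline U$.

If such a solution has $x(T)=q$, then $V(q)=q$. So it is a $T$-periodic solution of (\ref{sw}), and $q\in U$ by admissibility. Moreover, the solutions of (\ref{red}) that start in $K$ are those of (\ref{sw}). Hence Lemma~\ref{lemdual} applies and gives $\ind(\Omega)=d(I-P\circ V,U)$. All fixed points of $P\circ V$ in $\overline Q$ lie in $U$, so $U$ can be replaced by $Q$. \qed
\end{pf}

\subsection{The index of an autonomous process}

We need the following result of Capietto et al \cite{cmz}; see also Furi et al \cite{furi}.

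\begin{thm}\label{thmcmz}
Let $v:E\to E$ be bounded and locally Lipschitz, and let $P$ be the time-$T$ map of $\dot x=-v(x)$. If $U\subset E$ is open and bounded and $P$ has no fixed points on $\partial U$, then $d(I-P,U)=d(v,U)$.
\end{thm}

\begin{lem}\label{lemA}
If $\Omega$ is admissible for (\ref{auto}), then $\ind(\Omega)=d_0(\Omega\cap E)$.
\end{lem}

\begin{pf}
{\bf Step 1.} {\it Passage to Lebesgue measure.} After the truncation made before (\ref{m}), $\|f_0\|$ is bounded by a constant $\bar m\ge1$. For $s\in[0,1]$, replace $(\mu,m)$ in (\ref{nu}) by $((1-s)\mu,(1-s)m+s\bar m)$. The process is autonomous, so I), II) and (\ref{m}) remain true. Hence Corollary~\ref{corfix} holds for each $s$, with the same $M$ and $\delta$.

The resulting measures have bounded densities with respect to $\nu$, affine in $s$. The proof of Lemma~\ref{lemJ} thus shows that the corresponding maps $\Phi$ form a homotopy, which has no fixed points on $\partial\Omega'$. So we may assume that $\nu=M_0\,dt$, where $M_0=M(1+L)\bar m$. Then (\ref{red}) reads
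$$
 -\dot x\in G(x),\qquad G(x)=M_0\,\Xi(x)+f_0(x).
$$

{\bf Step 2.} {\it Passage to a differential equation.} The map $G$ is bounded and upper semicontinuous, with compact convex values. By Cellina's approximation theorem \cite[\S1.12]{ac}, there are locally Lipschitz maps $v_k:E\to2M_0B$ whose graphs lie within $1/k$ of the graph of $G$.

For large $k$, none of the inclusions
\begin{equation}\label{hom}
 -\dot x\in(1-s)G(x)+sv_k(x),\qquad s\in[0,1],
\end{equation}
has a $T$-periodic solution on $\partial\Omega'$. Otherwise, the Arzel\`a-Ascoli theorem and $(*)$ would give a fixed point of $\Phi$ on $\partial\Omega'$. Fix such a $k$. Then $\ind(\Omega)$ can be computed with $v_k$ in place of $G$.

Let $P_k$ be the time-$T$ map of $\dot x=-v_k(x)$, and let $U$ be the set of initial values of the solutions that belong to $\Omega'$. This set is open and bounded, and $P_k$ has no fixed points on $\partial U$. The sets $\Omega'$ and $\{x:x(0)\in U\}$ contain the same periodic solutions. Lemma~\ref{lemdual} with $V=I$ and Theorem~\ref{thmcmz} give
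$$
 \ind(\Omega)=d(I-P_k,U)=d(v_k,U).
$$
Put $Q'=\Omega'\cap E$. The map $v_k$ has the same zeros in $U$ and in $Q'$. The right side of (\ref{hom}) does not contain $0$ at any point of $\partial Q'\subset\partial\Omega'$. Therefore $\ind(\Omega)=d(G,Q')$, the degree of the convex-valued map $G$.

{\bf Step 3.} {\it Comparison of $G$ with $F_\tau$.} Let $0<\tau<r/(2M_0)$, $x\in\overline{Q'}$ and $\xi\in\Xi(x)$. Write $w=F_\tau(x)$, $f_0=f_0(x)$ and $\phi=\dist(x,C_0(x))\le\delta/2$. Since $x-w\in C_0(x)$, we have $\|w\|\ge\phi$. We claim that
$$
 \langle\xi,w\rangle\ge\Big(1-\frac\phi r\Big)\phi-\frac{\|w\|^2-\phi^2}{2r},\qquad
 \langle f_0,w\rangle\ge-\bar m\phi+\frac{\|w\|^2-\phi^2}{2\tau}.
$$
For $\phi=0$, the first inequality follows from (\ref{prox}). For $\phi>0$, the point $x+r\xi$ is at distance $r$ from $C_0(x)$, and we square the inequality $\|w+r\xi\|\ge r$. The second inequality is obtained by squaring
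$$
 \|w-\tau f_0\|=\dist(x-\tau f_0,C_0(x))\le\phi+\tau\|f_0\|.
$$
Combining the two, we get
$$
 \langle M_0\xi+f_0,w\rangle\ge\Big(M_0\Big(1-\frac\phi r\Big)-\bar m\Big)\phi
 +\frac12\Big(\frac1\tau-\frac{M_0}r\Big)\big(\|w\|^2-\phi^2\big).
$$
Both coefficients are positive, because $M_0(1-\delta/r)=(1+L)\bar m/\kappa\ge\bar m$. So the left side is positive unless $w=0$.

There are no equilibria on $\partial Q'$. Hence the linear homotopy between $G$ and $F_\tau$ has no zeros there, and $d(G,Q')=d(F_\tau,Q')=d_0(\Omega\cap E)$. \qed
\end{pf}

\subsection{Proof of Theorem~\ref{thmcont}}

By Lemma~\ref{lemA} or Lemma~\ref{lemB}, $\ind(\Omega)\ne0$ at $\lambda=0$. Let $\Sigma$ be the set of pairs $(x,\lambda)\in\overline\Omega\times[0,1]$ such that $x$ is a $T$-periodic solution of (\ref{swlam}). It is compact by Lemma~\ref{lemJ} and Corollary~\ref{corfix}. Let $\Sigma_0$ be its part with $\lambda=0$, and let $\Sigma_1$ be its part with $\lambda=1$ or $x\in\partial\Omega$. These sets are closed and disjoint.

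Suppose that no connected subset of $\Sigma$ meets both. In a compact metric space this implies that $\Sigma$ is the union of disjoint compact sets $\Sigma'\supset\Sigma_0$ and $\Sigma''\supset\Sigma_1$. Put
$$
 \mathcal O=\{(x,\lambda)\in\Omega\times[0,1]:\ \phi(0,x(0),\lambda)<\delta/2\}\setminus\Sigma''.
$$
This set is open, and the fixed points in it form the compact set $\Sigma'$. The index on its slices is therefore constant. It is nonzero at $\lambda=0$, while the slice at $\lambda=1$ has no fixed points. This contradiction gives the required connected set.

If $\Omega$ is admissible on $[0,\lambda_1]$, the projection of this set to the $\lambda$-axis contains $[0,\lambda_1]$. Admissibility for small $\lambda$ follows from the compactness of $\Sigma$. \qed

\section{Proofs of the theorems on global existence of periodic solutions}\label{secglobal}

\subsection{Proof of Theorem~\ref{thmper}}

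{\bf Step 1.} {\it An a priori bound.} Fix $t$, a point $x$ and a unit vector $e$. The function
$$
 p(s)=\max\{\langle u,e\rangle:\ u\in C(t,x+se)\}
$$
is $L$-Lipschitz. We show that $p'\le\ell$ a.e.

Let $h>0$ be small, let $u\in C(t,x+(s+h)e)$ attain $p(s+h)$, and put $w=u+re/2$. Write $w=z+\rho n$, where $z=\proj(w,C(t,x+se))$, $\rho\ge0$ and $\|n\|=1$. Then
$$
 \frac r2+Lh\ge\rho\ge\rho\langle n,e\rangle\ge\frac r2+p(s+h)-p(s)\ge\frac r2-Lh.
$$
In particular, $n\to e$ as $h\to0$. By (\ref{onesided}) and I),
$$
 \rho-\ell h\le\dist\big(w,C(t,x+se+hn)\big)\le\frac r2+Lh\|n-e\|.
$$
Hence $p(s+h)-p(s)\le\ell h+o(h)$. It follows that $p(s)\le p(0)+\ell s$ for $s\ge0$, which is property (\ref{rosl}).

Now let $y\in C(t,\lambda y)$ with $y\ne0$ and $\lambda\in[0,1]$. Taking $x=0$ and $e=y/\|y\|$, we get $\|y\|\le p(\lambda\|y\|)\le R_0+\ell\|y\|$. So $\|y\|\le R_0/(1-\ell)$. The constant $R_0$ is finite by I).

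{\bf Step 2.} {\it The map $P_*$.} Let $x_1,x_2$ solve (\ref{free}) with the same initial value, and put $w=x_1-x_2$. If $w=0$ on $[0,t_0)$, then $w(t_0)=0$ by (\ref{jump}). By Lemma~\ref{lemred}, $-dx_j=\xi_jd\nu$ with normal vectors $\xi_j\in B$. Using (\ref{prox}), we get
$$
 d\|w\|^2=\langle w(t)+w(t^-),dw\rangle\le2\langle w,dw\rangle\le\frac2r\|w\|^2d\nu.
$$
So $w=0$ also on every interval $(t_0,t_1]$ with $2\nu((t_0,t_1])<r$. Thus $w\equiv0$. By Theorem~\ref{thmivp} and Lemma~\ref{lemJ}, $P_*$ is well defined and continuous.

{\bf Step 3.} {\it The homotopy.} The family
$$
 -dx\in N_{C(t,\lambda x)}(x)+\lambda f(t,x)dt
$$
satisfies IV); to check (\ref{onesided}), use it with $\lambda x$ and $\lambda h$ in place of $x$ and $h$. By Step~1, all its solutions lie in one open ball $\Omega\subset X$. So $\ind(\Omega)$ does not depend on $\lambda$.

At $\lambda=0$, all solutions start in $Q=\{q:\dist(q,C(0,0))<r/2\}$. Lemma~\ref{lemB} with $V=\proj(\cdot,C(0,0))$ gives $\ind(\Omega)=d(I-P_*\circ V,Q)$. This degree is the fixed point index of $P_*$ on the compact neighborhood retract $C(0,0)$. By the Lefschetz-Hopf theorem it equals $\Lambda(P_*)$, see Dold \cite[Ch.~VII, \S\S5--6]{dold}. Hence the index at $\lambda=1$ is nonzero, and Corollary~\ref{corfix} gives a $T$-periodic solution.

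If $C(0,0)$ is contractible, then $\Lambda(P_*)=1$. If $C(t,0)=A+a(t)$, consider the sets $A+(1-s)a(0)+sa(t)$, $s\in[0,1]$. By Step~2 and Lemma~\ref{lemJ}, their Poincar\'e maps form a homotopy from the identity to $P_*$. So $\Lambda(P_*)=\chi(A)$. \qed

\subsection{Proof of Theorem~\ref{thmsharp}}

Put $g=I-c$. The constraint reads $g(x)-a(t)\in A$, and the normal cone in (\ref{sw}) is $N_A(g(x)-a(t))$. By (\ref{growth}), there is $\beta>0$ such that
\begin{equation}\label{coerc}
 \langle g(x),x\rangle\ge\beta\|x\|^2\qquad\mbox{for large }\|x\|.
\end{equation}

{\bf Step 1.} {\it (iii) implies (i) and (ii).} Let $A+a(t)\subset R_1B$ for all $t$. Choose $R$ such that $\langle g(x),x\rangle>R_1\|x\|$ for $\|x\|\ge R$, and put
$$
 \tilde g(x)=g(x)+x-\proj(x,RB).
$$
Then $\tilde g=g$ on $RB$, and $\langle\tilde g(x),x\rangle\ge\langle g(x),x\rangle$ everywhere. For both maps the constraint forces $\|x\|<R$, so the two processes have the same solutions.

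The maps $g$ and $I-\proj(\cdot,RB)$ are monotone. The first is strongly monotone on $2RB$. Outside $2RB$, the derivative of the projection has norm at most $1/2$. Splitting a segment at the boundary of $2RB$, we see that $\tilde g$ is strongly monotone on $E$. So Proposition~\ref{propex}(b) applies to $A+a(t)+x-\tilde g(x)$, with $\mu$ the variation measure of $a$. Theorems~\ref{thmivp} and \ref{thmper} give solutions, which are continuous by (\ref{est}).

{\bf Step 2.} {\it A closed curve with no BV-continuous lift.} Suppose that (iii) fails. Then there are bounded sequences $x_k\in E$ and $h_k>0$, and unit vectors $n_k$, with
$$
 \langle g(x_k+h_kn_k)-g(x_k),n_k\rangle\le h_k/k.
$$
We may assume that $x_k\to x_*$ and $n_k\to n$. Since $g$ is Lipschitz, replacing $n_k$ by $n$ changes the left side by $o(h_k)$. After passing to a subsequence,
\begin{equation}\label{flat}
 \langle g(x_k+h_kn)-g(x_k),n\rangle\le2^{-k}h_k,\qquad\|x_k-x_*\|\le2^{-k}.
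\end{equation}
Let $\pi$ be the orthogonal projection onto $n^\perp$, and consider the Lipschitz map
$$
 \Gamma:E\to n^\perp\times\mathbb{R},\qquad\Gamma(x)=\big(\pi x,\langle g(x),n\rangle\big).
$$
For $w\in n^\perp$, put $\psi_w(s)=\langle g(w+sn),n\rangle$. By (\ref{coerc}) and the Lipschitz property, $\psi_w(s)\to\pm\infty$ as $s\to\pm\infty$. In particular, $\Gamma$ is onto.

We claim that there is a closed Lipschitz curve $(w,\alpha):[0,T]\to n^\perp\times\mathbb{R}$ for which no BV-continuous function $x$ satisfies
\begin{equation}\label{lift}
 \Gamma(x(t))=(w(t),\alpha(t)),\qquad t\in[0,T].
\end{equation}

First suppose that $\Gamma$ is not injective. Then $\psi_{w_0}(s_1)=\psi_{w_0}(s_2)$ for some $w_0$ and $s_1<s_2$. Choose $b>0$ with $\psi_{w_0}>-b$ on $[s_1,\infty)$ and $\psi_{w_0}<b$ on $(-\infty,s_2]$. Let $w\equiv w_0$, and let $\alpha$ increase linearly from $-b$ to $b$ on $[0,T/2]$ and then return linearly. A continuous solution of (\ref{lift}) would pass through both $w_0+s_1n$ and $w_0+s_2n$ during $[0,T/2]$. This is impossible, since $\alpha$ is injective there.

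Now suppose that $\Gamma$ is injective. Then each $\psi_w$ is increasing, so (\ref{flat}) gives $\|\Gamma(x_k+h_kn)-\Gamma(x_k)\|\le2^{-k}h_k$. For $k=1,2,\dots$, let the curve run $\lceil1/h_k\rceil$ times from $\Gamma(x_k)$ to $\Gamma(x_k+h_kn)$ and back, and then go to $\Gamma(x_{k+1})$, always along segments. Close it by the segment from $\Gamma(x_*)$ to $\Gamma(x_1)$. The $k$-th stage has length $O(2^{-k})$, so the curve has a Lipschitz parametrization on $[0,T]$. By injectivity, a solution of (\ref{lift}) has variation at least 2 on each stage. Hence it is not BV, and the claim follows.

{\bf Step 3.} {\it The data.} With this curve and a large $R$, put
$$
 A=RB\cap n^\perp,\qquad a(t)=\alpha(t)n,\qquad f(t,x)=\pi x-w(t)-\dot w(t).
$$
Let $x$ be a continuous solution, and put $e=\pi x-w$. The constraint gives $\langle g(x),n\rangle=\alpha$ and $\|\pi g(x)\|\le R$. By (\ref{zeta}),
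$$
 de=-e\,dt-\pi\zeta\,d\nu.
$$
Here $\pi\zeta$ is a nonnegative multiple of $\pi g(x)$, and it vanishes unless $\|\pi g(x)\|=R$. In that case $\|x\|$ is large if $R$ is large, and
$$
 \langle\pi g(x),e\rangle=\langle g(x),x\rangle-\alpha\langle x,n\rangle-\langle g(x),w\rangle
 \ge\beta\|x\|^2-k_0(1+\|x\|)>0,
$$
where $k_0$ does not depend on $R$. So $d\|e\|^2\le-2\|e\|^2dt$ for large $R$.

If $x$ is $T$-periodic, or if $e(0)=0$, it follows that $e\equiv0$. Then (\ref{lift}) holds, contrary to Step~2. Thus (i) fails. To see that (ii) fails, take $q$ with $\Gamma(q)=(w(0),\alpha(0))$ and $R\ge\|g(q)\|$. \qed

\subsection{Proofs of Theorem~\ref{thmsolid} and Corollary~\ref{corsolid}}

{\bf Step 1.} {\it A periodic catching-up scheme.} We solve all steps of the implicit scheme of \cite{kunze} at once. Let $t_i=iT/k$. For $\mathbf x=(x_1,\dots,x_k)\in(RB)^k$, put $x_0=x_k$ and
$$
 b_i=\int_{t_{i-1}}^{t_i}f(t,x_i)dt,\qquad\Psi_i(\mathbf x)=\proj\big(x_{i-1}-b_i,C(t_i,x_i)\big).
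$$
The map $\Psi=(\Psi_1,\dots,\Psi_k)$ is continuous. Suppose that $\mathbf x=s\Psi(\mathbf x)$ with $s\in[0,1]$, and that $\|x_i\|=R$ for some $i$. Then (\ref{inward}) gives the contradiction $R^2=s\langle\Psi_i(\mathbf x),x_i\rangle<R^2$. So $I-\Psi$ has degree 1, and $\Psi$ has a fixed point. Choose one for each $k$. It satisfies $x_i\in C(t_i,x_i)$ for $0\le i\le k$, and
$$
 \zeta_i:=x_{i-1}-b_i-x_i\in N_{C(t_i,x_i)}(x_i),\qquad1\le i\le k.
$$

We have $\max_i\|\zeta_i\|\to0$ as $k\to\infty$. Otherwise, along a subsequence and for suitable indices, $t_i\to t_*$, $x_{i-1}\to p$ and $x_i\to q\ne p$. Then $p\in C(t_*,p)$, $q\in C(t_*,q)$ and $p-q\in N_{C(t_*,q)}(q)$. A single jump from $p$ to $q$ would be a nonconstant solution of (\ref{frozen}).

{\bf Step 2.} {\it The variation over short intervals.} We claim that for each $\eta>0$ there is $\theta>0$ such that
\begin{equation}\label{short}
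 \sum_{s<t_i\le t}\|\zeta_i\|\le\eta\qquad\mbox{whenever}\quad t-s\le\theta,\quad k\ge1/\theta.
\end{equation}
Suppose not. Then, along a sequence $k\to\infty$, the sum exceeds $\eta$ on intervals that shrink to a point $t_*$. Let $j$ be the first index in the sum. Consider the broken line that starts at $x_{j-1}$ and has edges $-\zeta_j,-\zeta_{j+1},\dots$. Let $y_k:[0,\eta]\to E$ be its initial part, parametrized by arc length.

On the edge $-\zeta_i$, the distance from $y_k$ to $x_i$ is at most $\|\zeta_i\|+\|b_j\|+\dots+\|b_i\|$, which tends to zero uniformly. A subsequence of $y_k$ converges uniformly to a Lipschitz function $y$ with $y\in C(t_*,y)$. By continuity of $C$ and $(*)$, we have $-\dot y\in N_{C(t_*,y)}(y)$ a.e. After rescaling time, $y$ solves (\ref{frozen}). Hence $y$ is a constant $y_0$.

We now use the classical interior ball estimate (see Monteiro Marques \cite{mm}). Let $p+2\eps B\subset C(t_*,y_0)$. For large $k$, every edge of $y_k$ satisfies
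$$
 \langle\zeta_i,x_i-p\rangle=\max_{u\in C(t_i,x_i)}\langle\zeta_i,u-p\rangle\ge\eps\|\zeta_i\|.
$$
Therefore $\langle-\dot y_k,y_0-p\rangle\ge\eps/2$ a.e.\ for large $k$. Integration gives $\langle y_k(0)-y_k(\eta),y_0-p\rangle\ge\eps\eta/2$, which contradicts $y_k\to y_0$. This proves (\ref{short}).

{\bf Step 3.} {\it Passage to the limit.} Put $x^k(0)=x_0$, $x^k=x_i$ on $(t_{i-1},t_i]$, and $u^k(t)=\sum_{0<t_i\le t}\zeta_i$. By (\ref{short}), the variations of $u^k$ are bounded. Also, the oscillations of $u^k$ and $x^k$ on short intervals are uniformly small for large $k$. By the Arzel\`a-Ascoli argument, a subsequence converges uniformly to continuous functions $u$ and $x$, with $u$ of bounded variation. They satisfy
$$
 -dx=du+f(t,x)dt,\qquad x(t)\in C(t,x(t)),\qquad x(0)=x(T).
$$
Moreover, $du^k\to du$ weakly$^*$.

Let $p\in E$, and let $\psi\ge0$ be continuous on $[0,T]$. Passing to the limit in
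$$
 \sum_i\psi(t_i)\big\langle x_i-\proj(p,C(t_i,x_i)),\zeta_i\big\rangle\ge0,
$$
we see that the measure $\langle x(t)-\proj(p,C(t,x(t))),du\rangle$ is nonnegative. Let $p$ run through a countable dense subset of $E$. It follows that the density of $du$ with respect to its variation measure lies in $N_{C(t,x(t))}(x(t))$ a.e. So $x$ is a solution. \qed

\medskip

\noindent{\bf Proof of Corollary~\ref{corsolid}.} (a) Inequality (\ref{rosl}) with $y=0$ gives (\ref{inward}) for large $R$. The frozen process satisfies I) and II) with $\mu=0$ and any $r$. Its solutions are constant by (\ref{est}).

(b) Condition (\ref{growth}) gives (\ref{inward}) for large $R$. Let $x$ solve (\ref{frozen}), and put $y=x-c(x)\in A+a(t_*)$. Denote densities with respect to $\nu$ by primes. Since $-x'(t)$ is normal to $A+a(t_*)$ at $y(t)$, we have $\langle x'(t),y(t)-y(s)\rangle\le0$ for $\nu$-a.e.\ $t$ and all $s$. Since $c$ is 1-Lipschitz,
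$$
 \|y(t)-y(s)\|^2\le2\langle x(t)-x(s),y(t)-y(s)\rangle.
$$
By (\ref{RN}), $\|y'\|^2\le2\langle x',y'\rangle\le0$ $\nu$-a.e. So $y$ is constant, and so is $x$ by injectivity. In both cases Theorem~\ref{thmsolid} applies. \qed

\section{Periodic solutions near a boundary equilibrium}\label{seceq}

Suppose that at $\lambda=0$ the process (\ref{swlam}) is
\begin{equation}\label{autoA}
 -\dot x\in N_A(x)+f_0(x).
\end{equation}
Near a point $x_0\in\partial A$, let $f_0$ be of class $C^1$, and let $A$ be given by $H\le0$ with $H\in C^2$ and $\nabla H\ne0$. Let $x_0$ be a switched boundary equilibrium in the sense of \cite{kmw}, that is,
$$
 f_0(x_0)+\alpha\nabla H(x_0)=0\qquad\mbox{for some }\alpha>0.
$$
Denote by $\pi$ the orthogonal projection onto $\mathcal T=\nabla H(x_0)^\perp$, and put
$$
 \mathcal L=\pi\big(f_0'(x_0)+\alpha H''(x_0)\big)\big|_{\mathcal T}.
$$
In \cite[\S8]{kmw}, periodic solutions are obtained near $x_0$ when $x_0$ is asymptotically stable. We show that nonresonance is enough.

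\begin{thm}\label{thmeq}
Let (\ref{swlam}) be $T$-periodic and satisfy IV), and let $x_0$ be as above. If $\mathcal L$ has no eigenvalue $z$ with $e^{Tz}=1$, then for all small $\lambda>0$ there is a $T$-periodic solution $x_\lambda$ of (\ref{swlam}), and $x_\lambda\to x_0$ uniformly as $\lambda\to0$.
\end{thm}

\begin{pf}
{\bf Step 1.} {\it The periodic solution $x_0$ is isolated.} Let $x$ be a $T$-periodic solution of (\ref{autoA}) uniformly close to $x_0$. It is Lipschitz by (\ref{est}). The derivative of $H(x(t))$ vanishes a.e.\ where $H(x(t))=0$. It equals $-\langle\nabla H,f_0\rangle>0$ a.e.\ where $H(x(t))<0$. By periodicity, $H(x(t))\equiv0$.

Hence $x$ solves the sliding equation
$$
 -\dot x=f_0(x)-\frac{\langle f_0(x),\nabla H(x)\rangle}{\|\nabla H(x)\|^2}\nabla H(x)
$$
on the hypersurface $H=0$. Its linearization at $x_0$ is $\dot v=-\mathcal Lv$. Since $I-e^{-T\mathcal L}$ is invertible, $x_0$ is an isolated fixed point of the time-$T$ map. So there is an open ball $\Omega\subset X$ centered at $x_0$ whose closure contains no other $T$-periodic solution of (\ref{autoA}).

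{\bf Step 2.} {\it The degree is nonzero.} Fix a small $\tau>0$. By the implicit function theorem, the system
$$
 z+b\nabla H(z)=x-\tau f_0(x),\qquad H(z)=0
$$
has a $C^1$ solution $(z(x),b(x))$ near $x_0$ with $z(x_0)=x_0$ and $b(x_0)=\tau\alpha$. As $b>0$ is small, $F_\tau(x)=x-z(x)$.

Let $F_\tau'(x_0)v=0$, so that $z'(x_0)v=v$. Differentiating the system, we get $v\in\mathcal T$ and
$$
 \tau\big(f_0'(x_0)+\alpha H''(x_0)\big)v+\big(b'(x_0)v\big)\nabla H(x_0)=0.
$$
Thus $\mathcal Lv=0$, and so $v=0$. Hence $F_\tau'(x_0)$ is invertible and $d_0(\Omega\cap E)=\pm1$.

Theorem~\ref{thmcont}(A) now gives $x_\lambda\in\Omega$ for small $\lambda$. The set $\Sigma$ in its proof is compact, so $x_\lambda\to x_0$ by Step~1. \qed
\end{pf}

\section{Conclusions}

The periodic theory of \cite{kmw} does not depend on the constraint being a translate of one convex set. It holds for general convex constraints under a one-sided bound on the state dependence, and for prox-regular ones under the additional conditions on jumps and topology stated above. For translates of a convex set with $c$ Lipschitz and subject to (\ref{growth}), the local form of the one-sided bound is necessary and sufficient for solvability with all data.

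For an individual constraint, condition II) is sufficient but not necessary, as Corollary~\ref{corsolid} shows. We have not characterized the individual constraints that admit a periodic solution for every perturbation. The compactness arguments also rely on $E$ being finite-dimensional.

\begin{thebibliography}{99}

\bibitem{adly} S. Adly, M. G. Cojocaru, B. K. Le, State-dependent sweeping processes: asymptotic behavior and algorithmic approaches, arXiv:2311.13092.

\bibitem{ac} J.-P. Aubin, A. Cellina, Differential Inclusions, Springer, Berlin, 1984.

\bibitem{bek} A. Bernard, A. El Kharroubi, R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\mathbb{R}^n$, Stochastics Stochastics Rep. 34 (1991) 149--167.

\bibitem{cmz} A. Capietto, J. Mawhin, F. Zanolin, Continuation theorems for periodic perturbations of autonomous systems, Trans. Amer. Math. Soc. 329 (1992) 41--72.

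\bibitem{castaing} C. Castaing, M. D. P. Monteiro Marques, BV periodic solutions of an evolution problem associated with continuous moving convex sets, Set-Valued Anal. 3 (1995) 381--399.

\bibitem{chemetov} N. Chemetov, M. D. P. Monteiro Marques, Non-convex quasi-variational differential inclusions, Set-Valued Anal. 15 (2007) 209--221.

\bibitem{deimling} K. Deimling, Nonlinear Functional Analysis, Springer, Berlin, 1985.

\bibitem{dold} A. Dold, Lectures on Algebraic Topology, Springer, Berlin, 1972.

\bibitem{donchev} T. Donchev, E. Farkhi, Stability and Euler approximation of one-sided Lipschitz differential inclusions, SIAM J. Control Optim. 36 (1998) 780--796.

\bibitem{furi} M. Furi, M. P. Pera, M. Spadini, The fixed point index of the Poincar\'e translation operator on differentiable manifolds, in: Handbook of Topological Fixed Point Theory, Springer, Dordrecht, 2005.

\bibitem{hkt} T. Haddad, I. Kecis, L. Thibault, Reduction of state dependent sweeping process to unconstrained differential inclusion, J. Global Optim. 62 (2015) 167--182.

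\bibitem{jv} A. Jourani, E. Vilches, Moreau-Yosida regularization of state-dependent sweeping processes with nonregular sets, J. Optim. Theory Appl. 173 (2017) 91--116.

\bibitem{kmw} M. Kamenskii, O. Makarenkov, L. N. Wadippuli, A continuation principle for periodic BV-continuous state-dependent sweeping processes, arXiv:1808.10123.

\bibitem{kz} M. A. Krasnoselskii, P. P. Zabreiko, Geometrical Methods of Nonlinear Analysis, Springer, Berlin, 1984.

\bibitem{degenerate} M. Kunze, M. D. P. Monteiro Marques, On the discretization of degenerate sweeping processes, Portugal. Math. 55 (1998) 219--232.

\bibitem{kunze} M. Kunze, M. D. P. Monteiro Marques, On parabolic quasi-variational inequalities and state-dependent sweeping processes, Topol. Methods Nonlinear Anal. 12 (1998) 179--191.

\bibitem{ma} T.-W. Ma, Topological degrees of set-valued compact fields in locally convex spaces, Dissertationes Math. 92 (1972).

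\bibitem{mm} M. D. P. Monteiro Marques, Differential Inclusions in Nonsmooth Mechanical Problems, Birkh\"auser, Basel, 1993.

\bibitem{moreau} J. J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, J. Differential Equations 26 (1977) 347--374.

\bibitem{mv} J. J. Moreau, M. Valadier, A chain rule involving vector functions of bounded variation, J. Funct. Anal. 74 (1987) 333--345.

\bibitem{prt} R. A. Poliquin, R. T. Rockafellar, L. Thibault, Local differentiability of distance functions, Trans. Amer. Math. Soc. 352 (2000) 5231--5249.

\bibitem{thibault} L. Thibault, Sweeping process with regular and nonregular sets, J. Differential Equations 193 (2003) 1--26.

\bibitem{tol} A. Tolstonogov, BV solutions of a state-dependent prox-regular sweeping process with nonconvex perturbations, J. Convex Anal. 32 (2025) 851--876.

\end{thebibliography}

\end{document}
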